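\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\VV}{\mathcal V}
\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\Asl}{\operatorname{Asl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\bK}{\overline K}
\newcommand{\wZ}{\widehat Z}

\begin{document}

\title[The aging window of the REM]{The aging window of Glauber dynamics\\ of the Random Energy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
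We determine the time scales on which the Metropolis and heat-bath dynamics of the Random Energy Model age. Almost surely in the environment, the two-time correlation function follows a generalized arcsine law with an explicit, time dependent index. This holds as soon as $\log t\gg\sqrt{n/\log n}$, and until a time fixed by the gap between the ground state energy and the percolation threshold of the landscape. Both ends of this window are located on the scale $\sqrt{n/\log n}$. On its sub-exponential part the law is that of extremal aging. On all but the shortest and longest scales the same law holds, from any deterministic initial distribution, for a class of reversible dynamics that includes Bouchaud's asymmetric dynamics with any value of the parameter. For this class we also prove convergence of the clock process with a deterministic normalization.
\end{abstract}

\maketitle

\section{Introduction and main results}

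The longer a glassy system has been relaxing, the longer it takes to change. In the activated regime this phenomenon, called \emph{aging}, is usually explained by Bouchaud's trap model \cite{Bou,BD}, whose two-time correlation function is a generalized arcsine law. The first derivations of this law from a microscopic spin glass dynamics concerned the Random Energy Model (REM) \cite{Der} under the \emph{Random Hopping} dynamics, which is a time change of the simple random walk \cite{BBG,BC}. For that dynamics the phase diagram on exponential time scales is known \cite{GH}. On sub-exponential scales the arcsine law gives way to \emph{extremal aging} \cite{Gun,BGu}.

Less is known when the rates depend on the energy of the target state. Mathieu and Mourrat \cite{MM} treated Bouchaud's asymmetric dynamics with an asymmetry parameter that tends to zero. Gayrard \cite{G14} proved aging for Metropolis dynamics of a truncated REM. For the full REM, \v Cern\'y and Wassmer \cite{CW} obtained convergence of a clock process, with a random normalization and on part of the exponential time scales. The strongest result to date is that of Gayrard \cite{G19}. It gives the arcsine law for Metropolis dynamics of the full REM, almost surely, on exponential time scales up to a factor $e^{O(\sqrt{n\log n})}$ from the relaxation time. It also gives bounds on the normalization, which remains random. Extremal aging on sub-exponential scales is predicted in \cite{G19}. An extension to Bouchaud's asymmetric dynamics and a deterministic normalization are proposed in \cite{CW}.

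In this paper we establish these three statements and, for Metropolis and heat-bath dynamics, we find where aging begins and where it ends.

\subsection{The setting}
Let $\VV_n=\{-1,1\}^n$, and let $(g(x),x\in\VV_n)$, $n\ge1$, be i.i.d.\ standard Gaussian variables with law $\P$. They form the \emph{environment}. The REM Hamiltonian is $-\sqrt n\,g(x)$. Given $\beta>0$, set
\[
B=\beta\sqrt n,\qquad \tau(x)=e^{Bg(x)},\qquad \beta_c=\sqrt{2\log2}.
\]
Given a symmetric function $\varphi>0$, let $X$ be the Markov jump process on $\VV_n$ with rates
\begin{equation}
\lambda(x,y)=\frac{c(x,y)}{\tau(x)},\qquad c(x,y)=\frac1n\,\varphi(\tau(x),\tau(y)),\qquad \dist(x,y)=1 .
\end{equation}
It is reversible with respect to $\tau$. We write $P$ and $E$ for its law and expectation in a fixed environment, with the initial condition as a subscript when needed. The average of $P$ over $\P$ is the \emph{annealed} law.

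We say that the dynamics is of \emph{Metropolis type} if
\begin{equation}\label{metro}
\frac{rs}{r+s}\le\varphi(r,s)\le r\wedge s .
\end{equation}
The upper bound is Metropolis dynamics and the lower bound is heat-bath dynamics. More generally, we call it \emph{admissible} if, for some constant $A$,
\begin{equation}\label{adm}
A^{-1}(r\wedge1)(s\wedge1)\le\varphi(r,s)\le A(r\vee1)(s\vee1),
\end{equation}
and one of the following conditions holds.

\smallskip
\noindent\textbf{Condition (A1).} For some function $\psi>0$, $\varphi(r,s)/\psi(s)\to1$ uniformly as $r/(s\vee1)\to\infty$.

\noindent\textbf{Condition (A2).} For some $a\in(0,1]$, $\varphi(r,s)\ge A^{-1}r^a(s\wedge1)$ for all $r\ge1$, $s>0$.
\smallskip

Dynamics of Metropolis type and the Random Hopping dynamics $\varphi=1$ satisfy (A1). Bouchaud's asymmetric dynamics $\varphi(r,s)=(rs)^a$, $0<a\le1$, satisfy (A2).

\subsection{Results}
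Let $Q$ be the standard Gaussian tail function. Define $u\equiv u_n\sim\sqrt{2\log n}$ by $Q(u)=1/n$. This is the level at which the set $\{g>u\}$ starts to percolate. Given a time scale $t_n$, set
\begin{equation}
\alpha_n=\frac{\log t_n+Bu_n}{\beta^2n},\qquad L_n=\sqrt{\frac n{\log n}},\qquad t_n^*=\exp(\beta\beta_cn-Bu_n).
\end{equation}
For $0<x<1$, let
\[
\Asl_\alpha(x)=\frac{\sin\pi\alpha}{\pi}\int_0^xv^{\alpha-1}(1-v)^{-\alpha}\,dv\quad\text{if }0<\alpha<1,\qquad \Asl_\alpha(x)=0\quad\text{if }\alpha\ge1 .
\]

\begin{theorem}[The aging window]\label{T1}
Let the dynamics be of Metropolis type, started from the uniform distribution, and let $\beta>0$. Assume that
\begin{equation}\label{window}
\lim_{n\to\infty}\frac{\log t_n}{L_n}=\infty,\qquad \liminf_{n\to\infty}\frac{\log t_n^*-\log t_n}{L_n}>0 .
\end{equation}
Then, for every sequence $t_n'$ with $\liminf t_n'/t_n>1$, $\P$-almost surely,
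\begin{equation}\label{aging}
\lim_{n\to\infty}\Bigl[P\bigl(X(t_n)=X(t_n')\bigr)-\Asl_{\alpha_n}(t_n/t_n')\Bigr]=0 .
\end{equation}
\end{theorem}

When $\alpha_n\to\alpha\in(0,1)$ this is the arcsine law of \cite{G14,G19}. When $\liminf\alpha_n\ge1$ it says that correlations vanish, on the critical line as well as above it. Finally, $\Asl_\alpha(x)-x^\alpha\to0$ as $\alpha\to0$, uniformly for $x$ bounded away from $1$. So on sub-exponential scales \eqref{aging} is extremal aging:
\[
P\bigl(X(t_n)=X(t_nR^{1/\alpha_n})\bigr)\longrightarrow1/R,\qquad R>1 .
\]
The percolation level $u_n$ contributes to $\alpha_n$ at leading order when $\log t_n=O(\sqrt{n\log n})$.

On both sides of the window the dynamics is frozen.

\begin{theorem}[The ends of the window]\label{T2}
Let the dynamics be of Metropolis type, started from the uniform distribution.

(i) If $n^3\le t_n\le t_n'$ and $\log t_n'=o(L_n)$, then $P(X(t_n)=X(t_n'))\to1$ $\P$-almost surely.

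(ii) If $\beta>\beta_c$ and $\liminf(\log t_n-\log t_n^*)/L_n>0$, then for every $\eps>0$,
\[
\liminf_{n\to\infty}\P\Bigl(\inf_{t'\ge t_n}P\bigl(X(t_n)=X(t')\bigr)\ge1-\eps\Bigr)>0 .
\]
In particular, \eqref{aging} then fails for every choice of $t_n'$.
\end{theorem}

Inside a slightly smaller window, neither the rates nor the initial distribution matter.

\begin{theorem}[Universality]\label{T3}
There is a constant $C=C(\beta)$ such that the following holds. Let the dynamics be admissible, started from any sequence of distributions that do not depend on the environment. Assume that
\begin{equation}\label{window2}
n^{3/4}(\log n)^{1/4}\ll\log t_n\le\beta\beta_cn-C\sqrt{n\log n}.
\end{equation}
Then \eqref{aging} holds $\P$-almost surely for every $t_n'$ with $\liminf t'_n/t_n>1$. If moreover $\limsup\alpha_n<1$ and $(t_n'/t_n)^{\alpha_n}$ is bounded, then $\P$-almost surely, for all $\rho>0$,
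\begin{equation}\label{overlap}
P\bigl(X(t_n)\ne X(t_n'),\ |n^{-1}(X(t_n),X(t_n'))|>\rho\bigr)\longrightarrow0 ,
\end{equation}
where $(\cdot,\cdot)$ is the inner product of $\mathbb R^n$.
\end{theorem}

Thus the overlap is either $1$ or close to $0$, and the overlap correlation function of \cite{G14} also obeys \eqref{aging}.

To state the last result we write $X$ as a time change, as in \cite{CW}. Let $\nu=\tau\wedge1$, and let the \emph{exploration process} $Y$ have rates $c(x,y)/\nu(x)$. Then $X(t)=Y(S^{-1}(t))$, where the \emph{clock process} is
\[
S(s)=\int_0^s\bigl(\tau(Y(r))\vee1\bigr)\,dr .
\]

\begin{theorem}[Clock process]\label{T4}
Under the assumptions of Theorem \ref{T3}, suppose that $\alpha_n\to\alpha\in(0,1)$. There is a deterministic sequence $a_n$, with
$\log a_n=(\log t_n)^2/(2\beta^2n)+O(\sqrt{n\log n})$,
such that $\P$-almost surely $S(a_n\,\cdot)/t_n$ converges weakly, in Skorokhod's $M_1$ topology, to the subordinator with zero drift and L\'evy tail $r^{-\alpha}$.
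\end{theorem}

\begin{remark}
We do not describe the two crossovers, $\log t_n\asymp L_n$ and $\log t_n=\log t_n^*+o(L_n)$. For general admissible dynamics we do not claim that \eqref{window2} is optimal.
\end{remark}

Let us explain these results. A deep site $y$ holds the process for a time of order $\tau(y)/K(y)$, where $K(y)$ is a capacity, and it is found at a rate proportional to $K(y)$. The capacity fluctuates wildly, but it hardly depends on $\tau(y)$. Since the tail of $\tau(y)$ is locally a power law, so is the tail of the trapping times, whatever the law of $K(y)$. This suffices when many traps are visited during the time it takes $Y$ to mix.

On shorter scales we need the value of $K(y)$. For dynamics of Metropolis type it is $e^{Bu+o(L_n)}$ for the traps that matter, because escaping means reaching the percolating level set. The process then sits at the deepest site it has seen, and extremal aging is a statement about records. The same estimate produces $t_n^*$. The role of a threshold energy in the REM is familiar from the physics literature, see \cite{BBC}.

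The process $Y$, and the idea of averaging over the depths of the traps given the rest of the environment, come from \cite{CW}. Blocking of clock processes is used in \cite{BG,G19}. Our spectral gap estimate reroutes paths around bad sites, as in \cite{FIKP,CW}.

Section \ref{S2} collects properties of the landscape. In Section \ref{S3} we state one theorem for long time scales and one for short time scales, and deduce Theorems \ref{T1}, \ref{T3} and \ref{T4} from them. They are proved in Sections \ref{S4} and \ref{S5}. Section \ref{S6} proves Theorem \ref{T2}.

From now on we drop most indices $n$. Constants $c,C$ may change from line to line, inequalities are meant for large $n$, and ``a.s.'' means $\P$-almost surely for all but finitely many $n$. We use standard facts on reversible chains and electrical networks, for which see \cite{AF}.

\section{Random graph properties of the REM's landscape}\label{S2}

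\subsection{Gaussian tails and extreme sites}
Let $F(r)=\P(\tau(x)>r)$. The hazard rate $-Q'(x)/Q(x)$ is increasing and asymptotic to $x$. This has three consequences. First, if $h\to\infty$ and $\log r\sim\log r'\sim Bh$, then
\begin{equation}\label{tail}
F(r')/F(r)=(r'/r)^{-(1+o(1))h/B}.
\end{equation}
Second, if $\log r\le(1-\eta)B^2$, then $s^{1-\eta/2}F(s)$ increases on $(0,r]$, so that
\begin{equation}\label{trunc}
\E[\tau(x)\wedge s]\le(2/\eta)(s/r)^{\eta/2}\,rF(r),\qquad s\le r .
\end{equation}
Third, define $u_p$ by $Q(u_p)=p/n$. Uniformly for $p$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{levels}
u_p=u-(1+o(1))(\log p)/u .
\end{equation}
Note that $B/u\asymp L_n$.

Call a site $x$ \emph{extreme} if $|g(x)|>5\sqrt{\log n}$, and call an edge \emph{moderate} if neither of its endpoints is extreme. Set
\[
\La=\exp(5B\sqrt{\log n}).
\]
By \eqref{adm}, moderate edges have conductance between $(An\La^2)^{-1}$ and $A\La^2/n$.

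\begin{lemma}\label{Lext}
There is an event $\Omega_n$, determined by the set of extreme sites, such that $\P(\Omega_n^c)\le n^{-cn}$ and on $\Omega_n$:

(i) every ball of radius $4$ contains fewer than $n/10$ extreme sites;

(ii) every component of the graph of non-moderate edges has at most $n^2$ sites.
\end{lemma}

\begin{proof}
Join two sites if their distance is at most $8$. Let $\Omega_n$ be the event that no connected set of $m=\lceil n/10\rceil$ sites in this graph consists of extreme sites. There are at most $2^n(en^8)^m$ connected $m$-sets, and a site is extreme with probability at most $n^{-12}$. This bounds $\P(\Omega_n^c)$. The extreme sites of a ball in (i), or of a component in (ii), form a connected set. In a component with more than one site, each site is extreme or adjacent to an extreme site of the component.
\end{proof}

\subsection{Level sets near the percolation threshold}
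In this subsection $n^{-0.3}\le\delta\le1/2$. A \emph{$p$-cluster} is a connected component of $\{g>u_p\}$.

\begin{lemma}\label{Lsub}
With probability at least $1-e^{-n}$, all $(1-\delta)$-clusters have at most $n^2$ sites. If $\ell>u_{1-\delta}$, a given site belongs to a $(1-\delta)$-cluster with two sites of $\{g>\ell\}$ with probability at most $2n\delta^{-3}Q(\ell)^2$.
\end{lemma}

\begin{proof}
Let $p=(1-\delta)/n$. By comparison with a branching process, the cluster of a given site has at least $s$ sites with probability at most $\P(\mathrm{Bin}(ns,p)\ge s-1)\le Ce^{-c\delta^2s}$. Take $s=n^2$. In the second event the three sites are joined by a tree with three legs, possibly of length zero. The expected number of such trees is at most $\sum_{i,j,k\ge0}(np)^{i+j+k}\,p\,(Q(\ell)/p)^2$.
\end{proof}

Giant components of these level sets are studied in \cite{BKL,Rei}. We need many sites that are reached by \emph{short} paths. The first step of the proof below is a second moment argument for oriented paths, in the spirit of \cite{FP}.

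\begin{lemma}\label{Lsup}
Let $o$ be a site of a subcube of dimension at least $(1-\delta/10)n$. With probability at least $c\delta$, at least $2^{\lfloor\delta n/10\rfloor}$ other sites can be reached from $o$ by paths in the subcube that have length at most $n^2$ and whose sites, apart from $o$, lie in $\{g>u_{1+\delta}\}$.
\end{lemma}

\begin{proof}
Call the sites of $\{g>u_{1+\delta}\}$ open. Set $p=(1+\delta)/n$ and $k=\lfloor\delta n/10\rfloor$.

\emph{Step 1.} Consider a subcube of dimension $m\ge(1-3\delta/10)n$, and the paths from one of its sites $z$ that flip $k$ distinct coordinates. Let $N$ be the number of these paths that are open apart from $z$. Let $N_2$ be the number of ordered pairs of such open paths with the same endpoint.

Two independent uniform paths that meet at step $i$ meet at step $i+r\le k$ with probability at most $\binom{m-k}r^{-1}$. We have $(m-k)p\ge1+0.4\delta$. Hence, with $s=1+\delta/10$,
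\[
\gamma:=\sum_{r=1}^k\frac{s^r}{p\binom{m-k}{r}}\le\frac{s}{1+0.4\delta}+O(1/n)\le1-\delta/5 .
\]
Summing over the set of steps at which the two paths meet gives
\[
\frac{\E N^2}{(\E N)^2}\le\sum_{j\ge0}\gamma^j\le\frac5\delta,\qquad\frac{\E N_2}{(\E N)^2}\le\frac5\delta\,s^{-k}.
\]
By the Paley--Zygmund and Markov inequalities, with probability at least $\delta/40$ we have both $N\ge\E N/2$ and $N_2\le200\,\delta^{-2}s^{-k}(\E N)^2$. The open paths then have at least $N^2/N_2\ge e^{c\delta^2n}$ distinct endpoints. In this case we call the set of endpoints a \emph{bush} of $z$.

\emph{Step 2.} Freezing $k$ coordinates splits the subcube of the lemma into $2^k$ \emph{layers}. Let $W$ be a fixed set of at least $e^{c\delta^2n}$ sites in one layer. Split the free coordinates of the layer into at most $20/\delta$ groups of size at most $k$. The product of the sizes of the projections of $W$ on these groups is at least $|W|$. So one projection has at least $e^{c\delta^3n/20}\ge n^3$ elements. Freezing that group yields $n^3$ disjoint subcubes of dimension at least $(1-3\delta/10)n$, each containing a site of $W$. Therefore, except with probability $(1-p\delta/40)^{n^3}\le e^{-n}$, some site of $W$ is open and has a bush in the layer.

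With probability at least $\delta/40$, $o$ has a bush in its own layer. The layers form a $k$-cube. Go through them along a spanning tree of depth $k$, taking for $W$ the translate of the bush found in the parent layer. The layers are independent, so all steps succeed with conditional probability at least $1-2^ke^{-n}$. We obtain an open site in every layer, reached by a path of length at most $(k+1)^2\le n^2$.
\end{proof}

\section{Blocks, records, and proofs of the theorems of Section 1}\label{S3}

\subsection{The exploration process}
The invariant law of $Y$ is $\pi=\nu/|\nu|$, where $|\nu|=\sum_x\nu(x)\sim2^{n-1}$ a.s. Set
\[
\theta=\La^4,\qquad\kappa=\La^{-5},
\]
and let $\zeta$ be an independent exponential time of rate $\kappa$. A \emph{block} is a path $(Y(s),s\le\zeta)$. Let $\nu(y)\ell(y)$ be the time it spends at $y$. Its clock increment is then $Z=S(\zeta)=\sum_y\tau(y)\ell(y)$. Writing $\mathcal D$ for the Dirichlet form of the conductances $c$, define the capacity
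\[
K(y)=\min\Bigl\{\mathcal D(f)+\kappa\sum_x\nu(x)f(x)^2:\ f(y)=1\Bigr\}.
\]
The Green function $E_x\ell(y)$ is symmetric, and $E_y\ell(y)=1/K(y)$. Given that $y$ is visited, $\ell(y)$ is exponentially distributed. Since $\sum_x\nu(x)E_y\ell(x)=1/\kappa$, it follows that
\begin{equation}\label{exact}
P_\pi\bigl(\tau(y)\ell(y)>r\bigr)=\frac{K(y)}{\kappa|\nu|}\,e^{-rK(y)/\tau(y)},\qquad r\ge0 .
\end{equation}

\begin{lemma}\label{LY}
For admissible dynamics, the following holds on $\Omega_n$.

(i) If $\max|g|\le2\sqrt n$, which is true a.s., then $|P_x(Y(\theta)=y)/\pi(y)-1|\le e^{-n^2}$ for all $x,y$.

(ii) From any site, $Y$ visits at most $\La^9$ sites before time $\zeta\vee\theta$, except with probability $e^{-n^2}$.

(iii) $\kappa\nu(y)\le K(y)\le\La^3$ for all $y$.
\end{lemma}

\begin{proof}
(i) Let $x^*=x$ if $x$ is not extreme, and otherwise let $x^*$ be a neighbor of $x$ that is not extreme. If $x$ and $y$ are neighbors, take a geodesic from $x^*$ to $y^*$. Flipping an unused coordinate gives at least $n-3$ disjoint translates of it, all within distance $4$ of $x^*$. One of them contains no extreme site. So $x^*$ and $y^*$ are joined by at most five moderate edges near $x$.

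The Poincar\'e inequality of the cube, applied to $x\mapsto f(x^*)$, now gives $\sum_x(f(x^*)-m)^2\le n^C\La^2\mathcal D(f)$ for some constant $m$. Moreover $\nu(x)\le An\La\,c(x,x^*)$ when $x\neq x^*$, by \eqref{adm}. Hence $\sum_x\nu(x)(f(x)-m)^2\le\La^3\mathcal D(f)$, and the spectral gap of $Y$ is at least $\La^{-3}$. Since $\min\pi\ge e^{-Cn}$, (i) follows.

(ii) The process $Y$ crosses moderate edges at rate at most $A\La^3$. Between two crossings it visits at most $n^2$ sites. Finally, $\zeta\le2n^2\La^5$ except with probability $e^{-2n^2}$.

(iii) The lower bound is obvious. For the upper bound take for $f$ the indicator of the component of $y$ in Lemma \ref{Lext}(ii).
\end{proof}

Suppose that each time $Y$ visits a new site we look at the values of $g$ at this site and at its neighbors. Under the annealed law the new values form an i.i.d.\ sequence. So, by Lemma \ref{LY}(ii), from any fixed starting point, and for any set $\{g>\ell\}$ of density $q=Q(\ell)$,
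\begin{equation}\label{few}
\E P\bigl(\text{$j$ sites of $\{g>\ell\}$ are within distance $1$ of }Y[0,\zeta\vee\theta]\bigr)\le(\La^{10}q)^j+n^{-cn}.
\end{equation}

\subsection{Long time scales}\label{S32}
Let $h=(\log t)/B$, and assume that $h^2\gg\log\La$ and $h\le\beta_c\sqrt n$. In this regime we write $\alpha=h/B\sim\alpha_n$. Set $\Delta=(\log t\,\log\La)^{1/2}$, so that $\alpha^{-1}\ll\log\La\ll\Delta\ll\log t$. The set of \emph{deep} sites is
\[
D=\{\tau>t^{0.9}\},\qquad q=\P(x\in D)=e^{-(0.405+o(1))h^2}.
\]
For a block, let $\wZ=\tau(y)\ell(y)$, where $y$ is the first deep site it visits. If there is none, set $\wZ=0$.

The \emph{truncated environment} is $\tau\wedge t^{0.9}$. It has the same extreme sites as $\tau$. For $y\in D$, let $\bK(y)\in[\kappa,\La^3]$ be the minimum of $\La^3$ and the capacity of $y$ in the truncated environment. For a fixed site $o$, define the deterministic function
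\begin{equation}\label{Psi}
\Psi(r)=\frac{2\Gamma(1+\alpha)}\kappa\,\E\bigl[\bK(o)F(r\bK(o))\bigm|o\in D\bigr].
\end{equation}
By \eqref{tail}, if $\log r\sim\log r'\sim\log t$, then
\begin{equation}\label{Psi2}
\frac{\Psi(r')}{\Psi(r)}=\Bigl(\frac{r'}r\Bigr)^{-(1+o(1))\alpha},\qquad \Psi(r)=\La^{O(1)}F(r)=e^{-(1/2+o(1))h^2}.
\end{equation}
The next condition says that no single trap carries much weight.

\smallskip
\noindent\textbf{Condition (H).} There is a deterministic $K^*\le n^{-10}\kappa2^n\Psi(t)$ that a.s.\ bounds $K(y)$ for all $y$, and $\bK(y)$ for all $y\in D$.

\begin{lemma}\label{LH}
Condition (H) holds under the assumptions of Theorem \ref{T3}. It also holds under those of Theorem \ref{T1} if $\log t\ge n^{4/5}$.
\end{lemma}

\begin{theorem}[Increments of the clock]\label{TZ}
Let the dynamics be admissible and assume (H). Then $\P$-almost surely:

(i) for each $R>1$, $P_\pi(Z>r)\sim\Psi(r)$ uniformly in $te^{-\Delta}\le r\le tR^{1/\alpha}$;

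(ii) for each $\eta>0$, along the indices $n$ for which $\alpha\le1-\eta$,
\[
E_\pi[Z\wedge te^{-\Delta}]+E_\pi[(Z-\wZ)\wedge t]=o(t\Psi(t)).
\]
\end{theorem}

\subsection{Short time scales}
Let the dynamics be of Metropolis type and start from the uniform distribution. We construct it as follows. At rate one the current site $v$ \emph{proposes} a uniform neighbor $z$. The proposal is accepted with probability $\varphi(\tau(v),\tau(z))/\tau(v)$, which lies between $\tau(z)/(\tau(v)+\tau(z))$ and $\tau(z)/\tau(v)$. A site is \emph{revealed} once it has been the starting point or has been proposed. Under the annealed law the values of $g$, in the order in which they are revealed, are i.i.d. Let $y(t)$ be the first revealed site with $g>u+(\log t)/B$.

\begin{theorem}[Records]\label{TR}
If $L_n\ll\log t\le2n^{4/5}$, then $\E P(X(t)=y(t))\to1$.
\end{theorem}

We pass from annealed to almost sure statements with two replicas.

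\begin{lemma}\label{Lrep}
Stop the process when $k$ sites have been revealed, and let $\mathcal R$ be the set of these sites. For any event $\mathcal A$ determined by the stopped process, $\operatorname{Var}P(\mathcal A)\le k^22^{-n}$. For any set $W\subset\VV_n$ depending on the environment,
\[
\E P(\mathcal R\cap W\ne\emptyset)\le k^{3/2}\bigl(2^{-n}\E|W|\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Two independent copies in a common environment can be coupled with two copies in independent environments until their revealed sets $\mathcal R,\mathcal R'$ meet. By symmetry they meet with probability at most $k^22^{-n}$. This gives the first claim. It also gives $\E\sum_wP(w\in\mathcal R)^2=\E E|\mathcal R\cap\mathcal R'|\le k^32^{-n}$. The second claim follows by the Cauchy--Schwarz inequality.
\end{proof}

The process makes fewer than $2^{n/4}$ proposals by time $e^{o(n)}$, except with probability $e^{-n}$. By the Borel--Cantelli lemma, therefore,
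\begin{equation}\label{quench}
P(X(t)=X(t'))-\E P(X(t)=X(t'))\to0\quad\text{$\P$-a.s., if $t\le t'\le e^{o(n)}$.}
\end{equation}

\subsection{Proofs of Theorems \ref{T1}, \ref{T3} and \ref{T4}}
By the spectral theorem, $P_x(X(s)=x)$ is nonincreasing in $s$. Hence $P(X(t)=X(t'))$ is nonincreasing in $t'$. Also, $\Asl_\alpha(R^{-1/\alpha})\to0$ as $R\to\infty$, uniformly for bounded $\alpha$. We may therefore assume that $(t'/t)^{\alpha_n}$ is bounded.

\smallskip
\noindent$\bullet$ \textbf{Short scales.} Consider, in Theorem \ref{T1}, the indices with $\log t<n^{4/5}$. By Theorem \ref{TR}, \eqref{quench} and \eqref{tail}, $P(X(t)=X(t'))$ differs by $o(1)$ from
\[
\E P\bigl(y(t)=y(t')\bigr)=\frac{F(t'e^{Bu})}{F(te^{Bu})}+o(1)=(t/t')^{\alpha_n}+o(1).
\]
This is \eqref{aging}.

In all remaining cases (H) holds, by Lemma \ref{LH}. Fix an environment in the set of full measure on which Theorem \ref{TZ} and the a.s.\ statements below hold. Pass to a subsequence along which $\alpha\to\alpha_\infty$ and $(t/t')^\alpha$ converges. Below, $R$ is a large constant and $\eps$ a small one.

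\smallskip
\noindent$\bullet$ \textbf{Blocks and gaps.} Cut the time axis of $Y$ alternately into \emph{gaps} of length $\theta$ and blocks of independent exponential lengths of rate $\kappa$, starting with a gap. Let $Z_i$ and $\wZ_i$ refer to the $i$-th block. By (H), $1/\Psi(t)\le2^n$. So, by Lemma \ref{LY}(i), the first $R/\Psi(t)$ blocks can be taken i.i.d.\ and stationary, at a cost $o(1)$ in total variation. Set
\[
m=t/E_\pi[Z\wedge t]\le(1+o(1))/\Psi(t).
\]

We claim that the first $Rm$ gaps contribute $o(t)$ to the clock, in probability. By \eqref{few} and the Borel--Cantelli lemma, a.s.\ the first gap avoids $D$ with probability tending to one. It then contributes at most $t^{0.9}\theta$. This is the only place where the initial distribution enters. The same argument applied to a stationary block shows that $m\to\infty$. With probability $1/e$ a block has length at least $\La\theta$. It then contains $\lfloor\La/2\rfloor$ intervals of length $\theta$ at mutual distance at least $\theta$. Thus, by Lemma \ref{LY}(i),
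\[
\frac1m\ge1-E_\pi e^{-Z/t}\ge e^{-1}\Bigl(1-\bigl(E_\pi e^{-S(\theta)/t}\bigr)^{\lfloor\La/2\rfloor}\Bigr)-2\La e^{-n^2}.
\]
Hence $E_\pi[S(\theta)\wedge t]\le Ct/(m\La)$, which proves the claim.

Next let $\sigma=S^{-1}(t)$. Given the past at $\sigma$, $Y(\sigma+\theta)$ is nearly stationary. By \eqref{exact}, a stationary path of length $1/\kappa$ visits a given site with probability at most $eK^*/(\kappa|\nu|)$. By (H), it follows that
\begin{equation}\label{noreturn}
P\bigl(Y\text{ visits }X(t)\text{ during }[\sigma+\theta,\ \sigma+2R/(\kappa\Psi(t))]\bigr)\to0 .
\end{equation}
With probability tending to one, the first $R/\Psi(t)$ blocks end before time $2R/(\kappa\Psi(t))$.

\smallskip
\noindent$\bullet$ \textbf{The case $\alpha_\infty\ge1$.} By Theorem \ref{TZ}(i) and \eqref{Psi2}, $\liminf(m\Psi(t))^{-1}\ge\int_\eps^1r^{-1}dr$ for every $\eps$. So $m\Psi(t)\to0$, and with probability tending to one none of the first $Rm$ blocks and gaps contributes more than $\eps t$. The sum $\sum_{i\le Rm}(Z_i\wedge t)$ has mean $(R+o(1))t$ and variance at most $Rt^2$. It thus exceeds $t'=O(t)$ with probability at least $1-C/R$. An interval of length $\theta$ meets at most three blocks and gaps, so on these events $S(\sigma+\theta)\le t+3\eps t<t'$. Now \eqref{noreturn} gives $P(X(t)=X(t'))\to0$, which is \eqref{aging}.

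\smallskip
\noindent$\bullet$ \textbf{The case $\alpha_\infty<1$.} Integrating the tail in Theorem \ref{TZ} gives, for some $\eta>0$,
\begin{equation}\label{small}
E_\pi[Z\wedge\eps r]\le(C\eps^{\eta}+o(1))\,r\Psi(r),\qquad r\in\{t,t'\},\ 0<\eps\le1 .
\end{equation}
In particular $m\asymp1/\Psi(t)$. We claim that the following holds with a probability that tends to one as $n\to\infty$ and then $\eps\to0$, $R\to\infty$. The times $t$ and $t'$ lie in the clock intervals of two blocks $I\le I'\le R/\Psi(t)$, at distance more than $\eps t$ from their endpoints. Furthermore
\begin{equation}\label{II}
P(I=I')=\Asl_\alpha(t/t')+o(1).
\end{equation}

Suppose first that $\alpha_\infty>0$. Theorem \ref{TZ}(i), \eqref{Psi2} and \eqref{small} are the classical conditions for the i.i.d.\ array $t^{-1}\sum_{i\le s/\Psi(t)}Z_i$ to converge, in the $J_1$ topology, to the driftless subordinator with L\'evy tail $r^{-\alpha_\infty}$. The gaps are negligible, and $\theta\ll1/\kappa$. So the finite dimensional distributions of $S(a_n\,\cdot)/t$ converge, with
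\[
a_n=1/(\kappa\Psi(t)).
\]
Since $S$ is monotone, this proves Theorem \ref{T4}. The limit a.s.\ jumps over any fixed level. By the Dynkin--Lamperti theorem \cite[Ch.~III]{Ber}, a single jump covers $[a,b]$ with probability $\Asl_{\alpha_\infty}(a/b)$. The claim follows.

Suppose now that $\alpha_\infty=0$, and let $r\in\{t,t'\}$. Then $\Psi(\eps r)\sim\Psi(r)\sim\Psi(r/\eps)$, so \eqref{small} gives $E_\pi[Z;Z\le r]=o(r\Psi(r))$. Consider the first block with $Z_i>r$. In probability, all that precedes it contributes $o(r)$, while $Z_i/r\to\infty$. These two blocks are therefore $I$ and $I'$, and $P(I=I')=\Psi(t')/\Psi(t)+o(1)=(t/t')^\alpha+o(1)$. This proves the claim.

It remains to locate $X$ inside a block. Let $y_i$ be the first deep site of block $i$. Let $H_i$ be the clock time at which the block reaches $y_i$, and $b_i$ the clock time at which it ends. Run $X$ from a site $y$ and kill it at the end of the block, at clock time $T$. The killed process is reversible, so $f(s)=P_y(X(s)=y,\,T>s)$ is nonincreasing. Bounding $f(s)$ below by its average over $[s,s+\eps t]$, we get
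\[
P_y(T>s)-f(s)\le P_y(s<T\le s+\eps t)+E_y\bigl[1\wedge(T-\tau(y)\ell(y))/(\eps t)\bigr].
\]
By the strong Markov property at $H_i$, for $r\in\{t,t'\}$,
\[
P(H_i\le r<b_i,\,X(r)\ne y_i)\le P(H_i\le r<b_i\le r+\eps t)+E\bigl[1\wedge(Z_i-\wZ_i)/(\eps t)\bigr].
\]
Sum over $i\le R/\Psi(t)$. The first terms add up to a small quantity by the claim. The second terms add up to $o(1)$ by Theorem \ref{TZ}(ii). That theorem also gives $\max_i(Z_i-\wZ_i)=o(t)$ in probability, so that $H_I\le t$ and $H_{I'}\le t'$. Hence $X(t)=y_I$ and $X(t')=y_{I'}$ with probability close to one. If $I\ne I'$, a gap separates the two times, and $X(t)\ne X(t')$ by \eqref{noreturn}. Thus \eqref{II} yields \eqref{aging}.

Finally we prove \eqref{overlap}. With probability tending to one, none of the blocks considered is longer than $\eps\La^6$. So $y_I$ and $y_{I'}$ lie in $\{\tau>t\La^{-6}\}$. The expected number of pairs of distinct sites of this set whose overlap exceeds $\rho$ in absolute value is at most $\La^C4^n\Psi(t)^2e^{-\rho^2n/2}$. A block visits a given site with probability at most $\La^C2^{-n}$. So, by Markov's inequality, a.s.\ two different blocks among the first $R/\Psi(t)$ visit such a pair with probability at most $\La^Ce^{-\rho^2n/4}$. This tends to zero. \qed

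\section{Distribution of the increments of the clock process}\label{S4}

We keep the notation of Subsection \ref{S32}. Recall that $\La=e^{o(h^2)}$. Let $\FF$ be the $\sigma$-algebra generated by the truncated environment. Both $D$ and $\bK$ are $\FF$-measurable, and given $\FF$ the variables $\tau(y)$, $y\in D$, are i.i.d.

\subsection{The capacity of a trap does not feel its depth}
Let $a$ be as in (A2), and set $a=1$ under (A1). Call $y\in D$ \emph{good} if both of the following hold:
\begin{itemize}
\item its neighbors satisfy $|g|\le ah/2$;
\item in the truncated environment, a block started at $y$ comes within distance one of $D\setminus\{y\}$ with probability at most $q^{1/2}$.
\end{itemize}
This property is $\FF$-measurable. The argument for \eqref{few} and Markov's inequality give
\begin{equation}\label{bad}
\P(y\text{ is not good}\mid y\in D)\le2nQ(ah/2)+q^{-1/2}(\La^{10}q+n^{-cn}/q)\le e^{-ch^2}.
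\end{equation}

\begin{lemma}\label{Lflat}
On $\Omega_n$, $K(y)\sim\bK(y)$ uniformly over good sites $y$.
\end{lemma}

\begin{proof}
First lower $\tau(y)$ to $t^{0.9}$. Under (A1), this multiplies the conductances at $y$ by $1+o(1)$, and hence does the same to $K(y)$. Under (A2), the $n$ edges at $y$ have resistance at most $t^{-a/3}$, both before and after. Now $1/K(y)$ is the effective resistance from $y$ to a cemetery, and a unit current has intensity at most one on each edge. By Thomson's principle, $1/K(y)$ changes by at most $nt^{-a/3}=o(\La^{-3})$.

Next lower the other deep sites. The blocks from $y$ in the two environments agree until they come within distance one of $D\setminus\{y\}$. So $1/K(y)=E_y\ell(y)$ changes by at most $q^{1/2}/\kappa=o(\La^{-3})$. Since $1/K(y)\ge\La^{-3}$, the lemma follows.
\end{proof}

\subsection{Concentration in the environment}
Let $r$ range over $\mathcal I=[te^{-\Delta}/2,\,2tR^{1/\alpha}]$. If $\xi$ is a standard exponential variable, then uniformly in $r\in\mathcal I$ and $k\in[\kappa,\La^3]$,
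\begin{equation}\label{gamma}
\E\bigl[e^{-rk/\tau(y)};\,y\in D\bigr]=\E F\bigl((rk/\xi)\vee t^{0.9}\bigr)\sim\Gamma(1+\alpha)F(rk).
\end{equation}
Indeed, \eqref{tail} applies when $n^{-2}\le\xi\le n^2$. Smaller values of $\xi$ contribute at most $n^{-2}F(rk)$, and larger ones at most $e^{-n^2}$.

\begin{lemma}\label{LW}
Under (H), $\P$-almost surely and uniformly in $r\in\mathcal I$,
\[
W(r):=\sum_{y\in D}\bK(y)e^{-r\bK(y)/\tau(y)}\sim\kappa2^{n-1}\Psi(r).
\]
\end{lemma}

\begin{proof}
By monotonicity and \eqref{Psi2}, it suffices to consider a geometric grid of ratio $1+1/n$. It has $O(n^2)$ points.

We first show that $M=\sum_{y\in D}\bK(y)F(r\bK(y))/F(r)$ is concentrated. Its mean is at least $\La^{-C}2^nq$. Each summand is bounded by $\La^C$ and is a $\La^C$-Lipschitz function of $1/\bK(y)$. Let $p_z(y)$ be the probability that a block from $y$, in the truncated environment, comes within distance one of $z$. If we resample $g(z)$, then $1/\bK(y)$ changes by at most $p_z(y)/\kappa$. So $M$ changes by at most $\La^Cp_z$, where $p_z=\sum_{y\in D}p_z(y)$, plus $\La^C$ if $z$ is deep before or after resampling.

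Since $\nu=1$ on $D$, \eqref{exact} with $r=0$ and Lemma \ref{LY} give, on $\Omega_n$,
\[
\max_zp_z\le(n+1)\La^3/\kappa,\qquad\sum_zp_z\le\La^{10}|D|.
\]
The contribution of $\Omega_n^c$ is negligible, because $M\le2^n\La^C$. The Efron--Stein inequality now yields $\operatorname{Var}M\le\La^C2^nq$. As $h\le\beta_c\sqrt n$, we have $2^nq\ge2^{n/10}$. Hence a.s.\ $M\sim\E M$ at all grid points. By \eqref{gamma} and \eqref{Psi}, this means that $\E[W(r)\mid\FF]\sim\kappa2^{n-1}\Psi(r)$.

Given $\FF$, $W(r)$ is a sum of independent terms, which a.s.\ lie in $[0,K^*]$. Also $\Psi(r)\ge c\Psi(t)$ on $\mathcal I$. By Chebyshev's inequality and (H), a relative deviation larger than $1/n$ has conditional probability at most $Cn^2K^*/(\kappa2^n\Psi(t))\le Cn^{-8}$. This is summable over the grid and over $n$.
\end{proof}

\subsection{Proof of Theorem \ref{TZ}}
Consider the sums $W(r)$ and $\sum_{y\in D}K(y)e^{-rK(y)/\tau(y)}$. On $\Omega_n$, the sites that are not good contribute to either sum at most $\La^3\sum e^{-r\kappa/\tau(y)}$, the sum being over those sites. By \eqref{bad} and \eqref{gamma}, at the left end of $\mathcal I$ this has mean at most $2^ne^{-(1/2+c)h^2}$. So it is a.s.\ $o(\kappa2^n\Psi(r))$ throughout $\mathcal I$. Combining \eqref{exact}, \eqref{Psi2}, and Lemmata \ref{Lflat} and \ref{LW}, we obtain a.s.
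\begin{equation}\label{sumtail}
\sum_{y\in D}P_\pi\bigl(\tau(y)\ell(y)>r\bigr)\sim\Psi(r),
\end{equation}
uniformly for $r$ in $\mathcal I$ at least a fixed factor away from its ends.

Let $N$ be the number of deep sites visited by a block. We have $\pi\le3\cdot2^{-n}$ a.s. By \eqref{few}, Lemma \ref{LY}(ii) and Markov's inequality, a.s.
\begin{equation}\label{two}
E_\pi[N;\,N\ge2]\le e^{-0.6h^2}=o(\Psi(r)),\qquad r\in\mathcal I.
\end{equation}
Except with probability $e^{-\La}$, the sites outside $D$ contribute at most $t^{0.9}\La^6=o(te^{-\Delta})$ to $Z$. Assertion (i) thus follows from \eqref{sumtail} and \eqref{two}.

For (ii), set $r_0=\La^3te^{-\Delta}\ge t^{0.9}$. By \eqref{exact}, both $E_\pi[Z\wedge te^{-\Delta}]$ and the mean contribution to $Z$ of the sites outside $D$ are at most
\[
\frac1{\kappa|\nu|}\sum_y\bigl(\tau(y)\wedge r_0\bigr).
\]
By \eqref{trunc} and Markov's inequality, this is a.s.\ at most $\La^Ce^{-\eta\Delta/2}tF(t)=o(t\Psi(t))$. When $N\le1$, $Z-\wZ$ is exactly the contribution of the sites outside $D$. The event $N\ge2$ is handled by \eqref{two}. \qed

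\subsection{Proof of Lemma \ref{LH}}
For Theorem \ref{T3}, take $K^*=\La^3$. We have
\[
\log(2^nF(t))\ge\tfrac12\beta_c\sqrt n\,(\beta_c\sqrt n-h)-O(\log n).
\]
By \eqref{window2}, this exceeds any prescribed multiple of $\log\La$ once $C$ is large enough. Now use \eqref{Psi2}.

For Theorem \ref{T1}, fix a small constant $\delta>0$. As a test function for the capacity of $y$, take the indicator of its $(1-\delta)$-cluster, or of $\{y\}$ if $g(y)\le u_{1-\delta}$. By \eqref{metro} and Lemma \ref{Lsub}, we may take $K^*=2n^2e^{Bu_{1-\delta}}$.

Suppose next that $g(o)>u_{1+\delta}$ and that the event of Lemma \ref{Lsup} occurs in the whole cube. Send equal flows from $o$ along the paths of that lemma, and from their endpoints to the cemetery. By Thomson's principle and convexity,
\begin{equation}\label{kminus}
\frac1{K(o)}\le2n^3e^{-Bu_{1+\delta}}+\frac1{\kappa2^{\lfloor\delta n/10\rfloor}}\le\frac1{k_-},\qquad k_-:=\frac{e^{Bu_{1+\delta}}}{4n^3}.
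\end{equation}
The same bound holds in the truncated environment. Therefore $\kappa\Psi(t)\ge c\delta\,k_-F(tK^*)$.

By \eqref{levels}, $\log k_-$ and $\log K^*$ both equal $Bu+O(\delta L_n)$. By \eqref{window}, for some $\eta>0$ and all small $\delta$, $tK^*\le e^{\beta\beta_cn-\eta L_n}$. Since $2^nF(e^{\beta\beta_cn})\ge1/n$, \eqref{tail} gives $2^nF(tK^*)\ge e^{c\eta L_n}$. Hence $\kappa2^n\Psi(t)/K^*\ge e^{(c\eta-C\delta)L_n}$, and (H) holds when $\delta$ is small. \qed

\section{Short time scales: proof of Theorem \ref{TR}}\label{S5}

In this section ``w.h.p.'' and $O_P$ refer to the annealed law. Let $h=(\log t)/B$ and $\alpha=\alpha_n=(u+h)/B$. The assumptions give $uh\to\infty$ and $cn^{1/5}\le1/\alpha\le CL_n$. We redefine
\[
D=\{g>u+h\},\qquad q=Q(u+h)\ge e^{-Cn^{3/5}},
\]
and write $H_W$ for the hitting time of a set $W$ by $X$. Fix $0<\eta<1/4$ and set
\[
\delta=\eta u/(u+h)\in[n^{-0.3},1/4].
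\]
By \eqref{levels},
\begin{equation}\label{prec}
|Bu_p-Bu|\le3\eta/\alpha\qquad\text{for }1-\delta\le p\le1+2\delta .
\end{equation}

\begin{proposition}\label{Phit}
W.h.p., $H_D\le te^{6\eta/\alpha}$.
\end{proposition}

\subsection{Staying in the record}
We first deduce Theorem \ref{TR}. Let $y=y(t)$. By \eqref{tail}, $\tau(y)=te^{Bu}e^{\xi/\alpha}$, where $\xi$ is asymptotically a standard exponential variable. Apply Proposition \ref{Phit} with $te^{-7\eta/\alpha}$ in place of $t$. It shows that w.h.p.\ the corresponding set $D^-\supset D$ is hit before time $t$. With probability $e^{-7\eta}+o(1)$, the first revealed site of $D^-$ is $y$. In that case the proposal is accepted w.h.p., since $\tau(y)$ exceeds the current value of $\tau$ by a factor at least $e^{7\eta/\alpha}$.

Let $\CC$ be the $(1-\delta)$-cluster of $y$. We claim that $\CC\cap D=\{y\}$ w.h.p. Each time a site is revealed, examine its whole $(1-\delta)$-cluster and the boundary of that cluster. Given the past, the cluster of a site not yet examined is dominated by a cluster in a fresh environment. With probability at least $1-e^{-M}$, $y$ is among the first $\lceil M/q\rceil$ revealed sites. By Lemma \ref{Lsub}, one of their clusters contains two sites of $D$ with probability at most
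\[
CM\delta^{-3}nq\le CM\eta^{-3}(1+uh)^3e^{-uh}\longrightarrow0 .
\]
This proves the claim.

By reversibility, $P_y(X(s)=v)\le\tau(v)/\tau(y)$ for all $s$ and $v$. This bounds the probability of being in $\CC\setminus\{y\}$ at time $s$, and also the expected number of jumps out of $\CC$ before time $s$. W.h.p.\ $|\CC|\le n^2$, and the edges leaving $\CC$ have conductance at most $e^{Bu_{1-\delta}}/n$. Thus, by \eqref{prec}, for all $s\le t$,
\[
P_y(X(s)\ne y)\le n^2\,te^{Bu}\bigl(1+e^{3\eta/\alpha}\bigr)/\tau(y).
\]
This tends to zero if $\xi>4\eta$. By the strong Markov property, $\liminf\E P(X(t)=y)\ge1-C\eta$. Since $\eta$ is arbitrary, Theorem \ref{TR} follows. \qed

\smallskip
It remains to prove Proposition \ref{Phit}. Let $G$ be the Green function of the network grounded at $D$, so that $X$, started at $x$, spends a mean time $G(x,z)\tau(z)$ at $z$ before $H_D$. Call a site \emph{open} if $g>u_{1+2\delta}$, and set
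\[
\varrho=n^4e^{-Bu_{1+2\delta}},\qquad\GG=\{w:\ G(w,w)\le\varrho\}.
\]
Since $G(w,w)$ is the effective resistance from $w$ to $D$, the set $\GG$ contains every site joined to $D$ by an open path of length at most $n^2+1$. We show that $X$ reaches $\GG$ quickly, and then goes quickly from $\GG$ to $D$.

\subsection{Reaching the percolating set}
Two sites have at most two common neighbors. So if each of $m$ sites has at least $s$ neighbors in a set $U$, then
\begin{equation}\label{common}
|U|\ge ms-m(m-1).
\end{equation}

\begin{lemma}\label{Lgate}
W.h.p.\ fewer than $n^3$ sites are revealed by time $H_\GG$. If $h/u$ is bounded, their number is $O_P(n)$.
\end{lemma}

\begin{proof}
Call $z$ a \emph{gate} if it is joined to $D$ by a path of length at most $n^2$ whose sites, apart from $z$, lie in $\{g>u_{1+\delta}\}$. An open gate belongs to $\GG$, and so does any open neighbor of an open gate.

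Fix a site $v$ and $\lfloor\delta n/10\rfloor$ coordinates. Freezing these coordinates places the corresponding neighbors of $v$ in disjoint subcubes. Apply Lemma \ref{Lsup} in each subcube. Given the set $\{g>u_{1+\delta}\}$, each site found by that lemma lies in $D$ independently with probability at least $q$, and $q2^{\lfloor\delta n/10\rfloor}\to\infty$. So the number of gates among these neighbors dominates a binomial variable with success probability $c\delta$. Call $v$ \emph{poor} if it has fewer than $\epsilon n$ neighbors that are gates, where $\epsilon=c'\delta^2$. For small $c'$ this has probability at most $e^{-c\delta^2n}\le e^{-cn^{0.4}}$. By Lemma \ref{Lrep}, w.h.p.\ none of the first $n^3$ revealed sites is poor.

Now condition on the field $g\vee u_{1+\delta}$, which determines the gates. The sites remain independent, and each is open with probability at least $\delta/n$. Call the first proposal of a gate $z$, from a site $v$, a \emph{success} if $z$ is open and either $v$ is open or the proposal is accepted. Given the past, it is a success with probability at least $\delta/(2n)$. The first success occurs no earlier than $H_\GG$. So the set $U$ of gates revealed up to the first success has mean size at most $Cn/\delta$.

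Consider the proposals made up to that time from sites $v$ that are not poor. If $v$ has at least $\epsilon n/2$ unrevealed gates among its neighbors, the proposal reveals a gate with probability at least $\epsilon/2$. The mean number of such proposals is thus at most $Cn/(\delta\epsilon)$. Otherwise $v$ has at least $\epsilon n/2$ neighbors in $U$. There are at most $2|U|/\epsilon$ such sites $v$, and each reveals at most $n$ sites. The total is $O_P(n^2\delta^{-3})=O_P(n^{2.9})$.

If $h/u$ is bounded, then $\delta$ and $\epsilon$ are bounded below. By \eqref{common} there are then only $O_P(1)$ sites $v$ of the second kind, and the total is $O_P(n)$.
\end{proof}

\begin{lemma}\label{Ltime}
W.h.p., $H_\GG\le t$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $h/u$ either tends to infinity or is bounded.

Suppose that $h/u\to\infty$. W.h.p.\ none of the first $n^3$ revealed sites is extreme. While at most $n^3$ sites are revealed, there is an unrevealed site within distance $4$ of the current one. So one of the next four proposals reveals a site with probability at least $(2n\La^2)^{-4}$. Hence w.h.p.\ $n^3$ sites are revealed by time $\La^9\le t$, and Lemma \ref{Lgate} applies.

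Suppose that $h/u$ is bounded, and fix an integer $M$. Call a site \emph{saturated} once half of its neighbors are revealed. By \eqref{common}, at most $2M+1$ sites are saturated as long as at most $Mn$ sites are revealed. When a site becomes saturated, it has $\lfloor n/2\rfloor$ unrevealed neighbors, whose values are i.i.d. By \eqref{levels}, for large $M'$ the following therefore holds with probability close to one, until $Mn$ sites are revealed:
\begin{itemize}
\item every revealed site has $g<u+M'/u$;
\item every saturated site has at least $2M+2$ neighbors with $g>u-M'/u$, and hence an unsaturated one.
\end{itemize}
As long as this holds, one of the next two proposals reveals a site with probability at least $e^{-2M'B/u}/(4n)$. So $Mn$ sites are revealed in a time $\exp(O_P(L_n))$. Since $\log t\gg L_n$, Lemma \ref{Lgate} again concludes the proof.
\end{proof}

\subsection{From the percolating set to the traps}
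Before $H_D$, each newly proposed site lies in $D$ and is accepted with probability at least $q/2$. So, from any fixed site, the annealed probability of visiting more than $8n/q$ sites before $H_D$ is at most $e^{-3n}$. By Markov's inequality and a union bound, there is an event $\Omega'$, of probability at least $1-e^{-n}$, on which the corresponding quenched probability is at most $1/2$ for all starting points. On $\Omega'$, by the strong Markov property, the mean number of sites visited before $H_D$ is at most $Cn/q$ from any starting point. Hence, for \emph{every} site $z$,
\[
\sum_{w\in\GG}G(z,w)=\sum_{w\in\GG}P_z(H_w<H_D)\,G(w,w)\le C\varrho n/q .
\]
By the symmetry of $G$, on $\Omega'$,
\[
\sum_{w\in\GG}E_wH_D=\sum_{z\notin D}\tau(z)\sum_{w\in\GG}G(z,w)\le\frac{C\varrho n}q\sum_{z\notin D}\tau(z).
\]
By \eqref{trunc}, the last sum has mean at most $C2^nq\,te^{Bu}$. So the set
\[
W=\{w\in\GG:\ E_wH_D>e^{\eta/\alpha}\varrho\,te^{Bu}\}
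\]
satisfies $2^{-n}\E|W|\le Cne^{-\eta/\alpha}+e^{-n}$. This is smaller than any power of $n$. By Lemmata \ref{Lrep} and \ref{Lgate}, w.h.p.\ $X(H_\GG)\notin W$. By \eqref{prec}, the mean time needed to reach $D$ from $X(H_\GG)$ is then at most $n^4te^{4\eta/\alpha}$. Together with Lemma \ref{Ltime} and Markov's inequality, this proves Proposition \ref{Phit}. \qed

\section{The ends of the window: proof of Theorem \ref{T2}}\label{S6}

\subsection{Before the window}
By \eqref{quench} it suffices to work under the annealed law. Let $g_1,g_2,\dots$ be the revealed values, and let $m_k=\max_{i\le k}g_i$. Fix an integer $M\ge2$ and $\eta\in(0,1)$. W.h.p.\ $m_{Mn}\le2u$. The Gaussian hazard rate is $O(u)$ below $2u+1$, and $\E Q(m_k)=1/(k+1)$. Hence
\begin{equation}\label{ties}
\P\bigl(|g_{k+1}-m_k|\le\epsilon,\ m_k\le2u\bigr)\le C\epsilon u/(k+1),\qquad0<\epsilon\le1/u .
\end{equation}

Take first $\epsilon=n^{-1/4}$. W.h.p.\ none of the first $Mn$ values is within $\epsilon$ of the preceding maximum. By \eqref{metro}, w.h.p.\ the process then accepts every new maximum and rejects every other proposal, until time $n^3$ or until $Mn$ sites are revealed. So it sits at the deepest revealed site. With probability $1-1/M$, the last $n$ of the first $Mn$ values contain no new maximum. In that case the process reaches a site $y$ all of whose neighbors are revealed, at a moment when the number $k$ of revealed sites lies in $[n,Mn]$. Until then a new site is revealed at rate at least $1/n$, so w.h.p.\ this happens before time $n^3$.

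Now take $\epsilon=\eta/u$. Use \eqref{ties} for $n\le k<Mn$, and use it together with exchangeability for the first $n$ values. Except with probability $C\eta\log M+o(1)$, the two largest of $g_1,\dots,g_k$ differ by more than $\eta/u$ for every $k\in[n,Mn]$. The process then leaves $y$ at rate at most $e^{-B\eta/u}=o(1/t')$. Letting $\eta\to0$ and then $M\to\infty$ proves (i).

\subsection{After the window}
Fix small $\delta>0$ and $\eps\in(0,1)$, and define $v$ by $F(v)=2^{-n}$. Since $\beta>\beta_c$, \eqref{tail} and \eqref{trunc} give
\[
\limsup_n\P\Bigl(\sum_x\tau(x)>Mv\Bigr)\le CM^{-\beta_c/\beta}.
\]
Let $\mathcal A_y$ be the event that the conclusion of Lemma \ref{Lsup} holds at $y$, in the whole cube, and that
\[
\sum_{x\ne y}\tau(x)\le Mv,\qquad Mv/\eps\le\tau(y)\le e^{\beta\beta_cn}.
\]
The first two requirements do not involve $\tau(y)$. For large $M$ they hold together with probability at least $c\delta/2$. The third has probability $(1+o(1))(M/\eps)^{-\beta_c/\beta}2^{-n}$. The events $\mathcal A_y$ are disjoint, so the probability of their union is bounded away from zero.

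Assume $\mathcal A_y$ and the a.s.\ bounds of Section \ref{S3}. By \eqref{kminus}, $K(y)\ge k_-$. Let $T$ be the hitting time of $y$ by $Y$. By Lemma \ref{LY}(i) and \eqref{exact}, a gap followed by a block visits $y$ with probability at least $k_-/(2\kappa|\nu|)$, whatever the past. Hence $\max_zE_zT\le C|\nu|/k_-$. The symmetry of the Green function killed at $y$ gives
\[
E_\pi S(T)=\frac1{|\nu|}\sum_z\tau(z)E_zT\le\frac{Ce^{\beta\beta_cn}}{k_-}=t^*e^{O(\delta L_n)}.
\]
For small $\delta$ this is $o(t)$. By \eqref{few}, w.h.p.\ $S(\theta)=o(t)$, and $Y(\theta)$ is nearly stationary. So, outside a set of environments of vanishing probability, $X$ hits $y$ before time $t$ with probability tending to one. Finally, by the spectral theorem,
\[
P_y(X(s)=y)\ge\frac{\tau(y)}{\sum_x\tau(x)}\ge\frac1{1+\eps}\qquad\text{for all }s\ge0 .
\]
Therefore $P(X(t)=X(t')=y)\ge(1+\eps)^{-2}-o(1)$ for all $t'\ge t$, which is the stated bound. Since $\alpha_n$ is bounded away from zero, $\Asl_{\alpha_n}(t/t')$ stays away from one when $\liminf t'/t>1$. So \eqref{aging} fails. This proves (ii). \qed

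\end{document}
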